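\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\Ra}{\Rightarrow}
\DeclareMathOperator{\dic}{\overrightarrow{\chi}}
\DeclareMathOperator{\diomega}{\overrightarrow{\omega}}
\DeclareMathOperator{\dig}{\overrightarrow{\mathrm{girth}}}
\let\le\leqslant
\let\ge\geqslant
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}

\title{Avoiding Short Cycles in Tournaments and Digraphs with Large Dichromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conjecture of Erd\H os and Hajnal on subgraphs of large girth and large chromatic number was recently disproved, and its tournament version, due to Charbit and Coulomb, falls with it. We prove that every tournament with large enough dichromatic number has a subdigraph of large dichromatic number in which every short cycle has as many forward arcs as backward arcs. This excludes short directed cycles and short odd cycles at once, and determines exactly which finite families of graphs can be avoided.

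We then turn to arbitrary digraphs. For fixed $\ell$, we show that every digraph on $n$ vertices has a subdigraph of digirth greater than $\ell$ with the same dichromatic number up to a factor $n^{o(1)}$. Our bound on this factor is $\exp((\log n)^{1-\Theta(1/\ell)})$, and a loss of this form is necessary.
\end{abstract}

\section{Introduction}

Erd\H os and Hajnal \cite{EH} asked in the 1960s whether a huge chromatic number forces a subgraph with large girth and large chromatic number. R\"odl \cite{Rodl} showed that triangles can be avoided, and Steiner \cite{Steiner} that all short odd cycles can. Kohlmeyer and Kruer then proved that $4$-cycles cannot, so the answer is negative; see the account of Nguyen and Walczak \cite{NW}.

\medskip

The directed problem was raised by Charbit and Coulomb \cite{CC}. The \emph{dichromatic number} $\dic(D)$ of a digraph $D$ is the least number of acyclic sets that cover its vertices, and its \emph{digirth} $\dig(D)$ is the length of a shortest directed cycle. They proved that tournaments with huge dichromatic number have subdigraphs with large digirth and large dichromatic number. They conjectured that one can even ask for large girth in the underlying graph, and showed that this would give a positive answer to Erd\H os and Hajnal. Their conjecture is therefore false, and the question becomes which short cycles can be avoided.

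A cycle of a digraph, not necessarily directed, is \emph{balanced} if a walk around it meets as many forward arcs as backward arcs. A digraph is \emph{$\ell$-balanced} if all its cycles of length at most $\ell$ are balanced. Our first result is the following.

\begin{theorem}\label{thm:main}
For all integers $k\ge1$ and $\ell\ge3$, there is an integer $f(k,\ell)$ such that every tournament $T$ with $\dic(T)\ge f(k,\ell)$ has an $\ell$-balanced subdigraph $H$ with $\dic(H)>k$.
\end{theorem}

Directed cycles and odd cycles are unbalanced. So Theorem~\ref{thm:main} contains the theorem of Charbit and Coulomb, proves their conjecture for triangles, and gives tournament versions of the theorems of R\"odl and Steiner. It also decides every variant of the conjecture in which finitely many graphs are forbidden.

\begin{cor}\label{cor:class}
For a finite family $\mathcal F$ of graphs, the following are equivalent.
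\begin{enumerate}
\item For every $k$, every tournament with large enough dichromatic number has a subdigraph $H$ with $\dic(H)>k$ whose underlying graph has no subgraph in $\mathcal F$.
\item No graph of $\mathcal F$ is bipartite.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:main} is also best possible in terms of homomorphisms. It allows us to avoid all homomorphic images of any digraph that has an unbalanced cycle. Every other digraph maps to a directed path, and long directed paths are unavoidable.

\medskip

Outside tournaments, the basic question concerns the digirth.

\begin{prob}\label{prob:gen}
Does every digraph with huge dichromatic number have a subdigraph with large digirth and large dichromatic number?
\end{prob}

For symmetric digraphs, a positive answer would prove the conjecture of Erd\H os and Neumann-Lara \cite{ENL} that graphs with huge chromatic number have orientations with large dichromatic number; see \cite{MW} for its fractional version. We do not settle Problem~\ref{prob:gen}. We prove that, up to a subpolynomial factor in the number of vertices, the whole dichromatic number can be kept.

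\begin{theorem}\label{thm:gen}
For every integer $\ell\ge3$, there is a constant $C$ such that every digraph $D$ on $n\ge16$ vertices has a spanning subdigraph $H$ with $\dig(H)>\ell$ and
\[
\dic(H)\ge\dic(D)\cdot\exp\big(-C(\log n)^{1-1/\ell}(\log\log n)^{1/\ell}\big).
\]
\end{theorem}

The exponent $1-1/\ell$ cannot be replaced by anything smaller than $1-1/\lceil\ell/2\rceil$ (Proposition~\ref{prop:lower}). The theorem has no undirected analogue, since triangle-free subgraphs of $K_n$ have chromatic number $O(\sqrt n)$.

When $D$ is the complete digraph, our proof gives digraphs of any fixed digirth whose acyclic sets all have size $n^{o(1)}$. For $\ell=3$ this recovers the recent disproof by Hajebi \cite{Hajebi} of a conjecture of Harutyunyan, McDiarmid, and Puig i Surroca \cite{HMP} (see also \cite{HLNT}). We claim no novelty for that case: the point of Theorem~\ref{thm:gen} is that $D$ is arbitrary.

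Section~\ref{sec:preli} collects definitions and known results. Theorem~\ref{thm:main} and Corollary~\ref{cor:class} are proved in Section~\ref{sec:main}. Section~\ref{sec:gen}, which can be read independently, treats arbitrary digraphs.

\section{Preliminaries}\label{sec:preli}

We write $[n]=\{1,\dots,n\}$. Digraphs are finite and have no loops or parallel arcs, but may have directed cycles of length two. The chromatic number $\chi(D)$ of a digraph is that of its underlying graph. We write $X\Ra Y$ if all arcs from $X$ to $Y$ are present. By the Gallai--Roy theorem, a digraph with $\chi(D)>\ell$ has a directed path with $\ell$ arcs.

\paragraph{Walks and labellings}
Unless it is called directed, a walk may traverse arcs in both directions. Its \emph{net length} is its number of forward steps minus its number of backward steps. A closed walk that repeats a vertex splits into two shorter closed walks. Hence, in an $\ell$-balanced digraph, every closed walk of length at most $\ell$ has net length zero.

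Given digraphs $D$ and $P$, a \emph{$P$-labelling} of $D$ is a map $\lambda$ from a subset of $V(D)$ to $V(P)$. We let $D_\lambda$ be the subdigraph whose vertex set is the domain of $\lambda$ and whose arcs are those $uv\in A(D)$ with $\lambda(u)\lambda(v)\in A(P)$. If $P$ is $\ell$-balanced, then so is $D_\lambda$.

\paragraph{Backedge graphs}
For an ordering $\prec$ of the vertices of $D$, an arc $uv$ is \emph{backward} if $v\prec u$. These arcs form the edges of the \emph{backedge graph} $D^\prec$. Its independent sets are acyclic in $D$, so $\dic(D)\le\chi(D^\prec)$. The minimum of $\omega(D^\prec)$ over all orderings is denoted $\diomega(D)$.

\begin{prop}[Nguyen, Scott, \& Seymour \cite{NSS}]\label{prop:NSS}
Every ordering $\prec$ of a tournament $T$ satisfies $\chi(T^\prec)\le\dic(T)\cdot\omega(T^\prec)$.
\end{prop}

\begin{theorem}[Nguyen \& Walczak \cite{NW}]\label{thm:NW}
For every $t\ge2$, there are triangle-free graphs of arbitrarily large chromatic number whose $K_{t,t}$-free subgraphs are all $(t+1)$-colourable.
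\end{theorem}

\paragraph{Tournaments}
The tournaments $A_0$ and $D_0$ have one vertex. The tournament $D_n$ consists of a vertex $v$ and two copies $D',D''$ of $D_{n-1}$ with $v\Ra D'\Ra D''\Ra v$. The tournament $A_n$ consists of a sequence $v_0,T_1,v_1,\dots,T_n,v_n$, where each $v_i$ is a vertex and each $T_i$ is a copy of $A_{n-1}$. Arcs between different terms go from left to right, except that $v_j\Ra v_i$ for $i<j$.

\begin{theorem}[Crew, Fan, Koerts, Moore, \& Spirkl \cite{Crew}]\label{thm:Crew}
For every $n$, there is an integer $h_n$ such that every tournament $T$ with $\diomega(T)\ge h_n$ contains $A_n$ or $D_n$.
\end{theorem}

\paragraph{Augmented trees}
An \emph{$r$-augmented tree} is obtained from a rooted tree by adding $r$ \emph{augmenting edges} from each leaf to distinct ancestors.

\begin{theorem}[Alon, Kostochka, Reiniger, West, \& Zhu \cite{AKRWZ}]\label{thm:aug}
For all positive integers $d,r,\ell$, there is an $r$-augmented complete $d$-ary tree of girth greater than $\ell$.
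\end{theorem}

\paragraph{Shearer's inequality}
We use the following form of \cite{CGFS}. Consider independent uniform variables on finite sets, and events $E_1,\dots,E_m$, each determined by a given subset of the variables. If every variable lies in exactly $t$ of these subsets, then
\begin{equation}\label{eq:shearer}
\Pr\Big(\bigcap_i E_i\Big)\le\prod_i\Pr(E_i)^{1/t}.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first find $\ell$-balanced subdigraphs with large \emph{chromatic} number, in a robust form. These may well be acyclic, so we then close their monochromatic paths into directed cycles along an augmented tree.

The first lemma is a version of OpenAI's superexponential construction for multicolour Ramsey numbers \cite{OpenAI}, and rests on a hat-guessing strategy from \cite{BHKL}. Using such colourings to avoid short cycles is the idea of Steiner \cite{Steiner}. Lemmas~\ref{lem:code} and~\ref{lem:robust} adapt it to arcs and to vertex deletions.

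\begin{lemma}\label{lem:cover}
For every $j\ge2$, there are an integer $m\ge1$, a set $W\subseteq[j]^m$ with $|W|\ge(j/2)^m$, and graphs $Z_1,\dots,Z_m$ on $W$ with complete union, such that $x\mapsto x_i$ is a proper colouring of $Z_i$ in which every cycle repeats a colour.
\end{lemma}

\begin{proof}
Let $F_1,\dots,F_d$ be all the maps from $[j]^{j-1}$ to $[j]$. We first define $f,g\colon[j]^d\to[j]^d$ such that
\begin{equation}\label{eq:hat}
\text{for all $a,b\in[j]^d$, some $e\in[d]$ has $a_e=f(b)_e$ or $b_e=g(a)_e$.}
\end{equation}
Set $f(b)_e=F_e(b_1,\dots,b_{j-1})$. Given $a$, let $L(a)$ be the set of words $w\in[j]^{j-1}$ with $F_e(w)\ne a_e$ for all $e$. Any $j$ distinct words are mapped onto $[j]$ by some $F_e$, so $|L(a)|\le j-1$. Choose $g(a)$ to agree with the $e$-th word of $L(a)$ in position $e$, for each $e\le|L(a)|$. Then \eqref{eq:hat} holds.

Colour the subsets of $[m]$ greedily with at most $(m+1)^{2d+1}$ colours, so that distinct sets of the same colour have equal size and symmetric difference larger than $2d$. For a word $x\in[j]^m$, let $x^{-1}(s)$ be the set of positions of the letter $s$. For large $m$, there is a set $W$ of at least $j^m/(m+1)^{(2d+1)j}\ge(j/2)^m$ words on which the colour of $x^{-1}(s)$ depends only on $s$. Fix a total order on the subsets of $[m]$.

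Given two words of $W$, let $s$ be the largest letter whose positions differ in them. Name them $x,y$ so that $x^{-1}(s)$ precedes $y^{-1}(s)$. Let $A$ be the first $d$ elements of $y^{-1}(s)\setminus x^{-1}(s)$, and $B$ the first $d$ elements of $x^{-1}(s)\setminus y^{-1}(s)$. Apply \eqref{eq:hat} to $a=x|_A$ and $b=y|_B$. Put the edge $xy$ in $Z_i$, where $i$ is the $e$-th element of $A$ if $a_e=f(b)_e$, and the $e$-th element of $B$ otherwise.

By construction, the ends of an edge of $Z_i$ can be named $u,v$ so that, with $s=u_i$:
\begin{itemize}
\item $v_i<s$, and every letter larger than $s$ has the same positions in $u$ and $v$;
\item $v_i$ is determined by $i$, $u$, and the set $v^{-1}(s)$.
\end{itemize}
In particular the colouring is proper. Suppose a cycle of $Z_i$ has distinct colours. Let $u$ have the largest colour $s$, and let $v,v'$ be its neighbours on the cycle. The first property, applied along the rest of the cycle, gives $v^{-1}(s)=v'^{-1}(s)$. The second then gives $v_i=v'_i$, a contradiction.
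\end{proof}

For a digraph $P$, a \emph{$P$-code} of length $m\ge1$ is a set $\mathcal C\subseteq V(P)^m$ such that every ordered pair $(x,y)$ of distinct words has $x_iy_i\in A(P)$ for some $i$. Cartesian powers of a $P$-code are $P$-codes.

\begin{lemma}\label{lem:code}
For all integers $\ell,K\ge2$, there are an $\ell$-balanced digraph $P$ and a $P$-code of some length $m$ with at least $K^m$ words.
\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=2$, take the transitive tournament on $[K^2]$ and the words $(x,K^2+1-x)$.

Now let $P'$ be $\ell$-balanced, with a $P'$-code of length $m'$ and size $j\ge(2K)^{m'}$. Identify this code with $[j]$ and apply Lemma~\ref{lem:cover}. For $i\in[m]$ and $a\in[m']$, define a digraph $P_{i,a}$ on $W$: it has the arc $xy$ if $x$ and $y$ are adjacent in $Z_i$ and $(x_i)_a(y_i)_a\in A(P')$.

Every ordered pair of distinct words of $W$ is an arc of some $P_{i,a}$. So the disjoint union $P$ of these digraphs has a code of length $mm'$ and size $|W|\ge(j/2)^m\ge K^{mm'}$.

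Suppose $P_{i,a}$ has an unbalanced cycle of length at most $\ell+1$. The map $x\mapsto(x_i)_a$ sends it to a closed walk of $P'$ with nonzero net length. As $P'$ is $\ell$-balanced, this walk has length $\ell+1\ge3$ and repeats no vertex. We obtain a cycle of $Z_i$ with distinct colours, a contradiction. Thus $P$ is $(\ell+1)$-balanced.
\end{proof}

It is essential in the next lemma that $Q$ does not depend on $c$.

\begin{lemma}\label{lem:robust}
For all $\ell\ge2$ and $N\ge1$, there is an $\ell$-balanced digraph $Q$ with the following property. For every $c\ge0$ there is an integer $n(c)$ such that every digraph $D$ with $\chi(D)\ge n(c)$ has a $Q$-labelling $\lambda$ with $\chi(D_\lambda-X)>N$ for all $X\subseteq V(D)$ with $\chi(D[X])\le c$.
\end{lemma}

\begin{proof}
Take $Q$ from Lemma~\ref{lem:code} with $K=2N$. By taking powers, there is a $Q$-code of length $m$ and size at least $(2N)^m$, with $m$ so large that $(2N)^m>N^m+mc$. Set $n(c)=(2N)^m$.

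Pass to an induced subdigraph with chromatic number exactly $n(c)$, and colour it properly with codewords. The $m$ coordinates are $Q$-labellings $\lambda_1,\dots,\lambda_m$, and every arc lies in some $D_{\lambda_i}$. Suppose each $\lambda_i$ fails for a set $X_i$. Colour $\bigcup_iX_i$ with $mc$ colours, and the other vertices with the product of $N$-colourings of the digraphs $D_{\lambda_i}-X_i$. This is a proper colouring with $N^m+mc<n(c)$ colours, a contradiction.
\end{proof}

For the rest of this section, fix $k\ge1$ and $\ell\ge3$. Let $Q$ be the $\ell^2$-balanced digraph given by Lemma~\ref{lem:robust} for $N=k\ell$. By the Gallai--Roy theorem, for $\lambda$ and $X$ as in that lemma,
\begin{equation}\label{eq:path}
\text{every $k$-colouring of $D_\lambda-X$ has a monochromatic directed path with $\ell$ arcs.}
\end{equation}

As in \cite{CC}, Theorem~\ref{thm:Crew} leaves three cases. We treat them together through the following definition. A \emph{setting} consists of a tournament $T$, an \emph{exceptional set} $N(v)\subseteq V(T)$ for each vertex $v$, and a nonnegative integer \emph{rank} $\rho(S)$ for each $S\subseteq V(T)$. A set is \emph{$c$-small} if it is covered by at most $c$ exceptional sets.

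A class of settings is \emph{splittable} if for all $d,M\ge1$ and $c\ge0$ there is an integer $M'$ as follows. In every setting of the class, every set of rank at least $M'$ contains a set $Z$ and some \emph{bags}, all pairwise disjoint. Each bag has rank at least $M$ and is given one of $d$ \emph{types}. Moreover, there is a $Q$-labelling $\lambda$ with domain $Z$ such that:
\begin{itemize}
\item[(S)] For every $c$-small set $X$ and every $k$-colouring of $Z\setminus X$, the digraph $T_\lambda-X$ has a monochromatic directed path with $\ell$ arcs, say from $v$ to $u$, such that some bag $B$ of each type satisfies
\[
u\Ra B\setminus(N(u)\cup N(v))\Ra v.
\]
\end{itemize}

\begin{lemma}\label{lem:split}
Consider a splittable class and $0\le j\le k$. There is an $\ell$-balanced digraph $P_j$ with the following property. For every $c\ge0$ there is an integer $M$ such that, in every setting of the class, every set of rank at least $M$ contains the domain of a $P_j$-labelling $\lambda$ with $\dic(T_\lambda-X)>j$ for all $c$-small sets $X$.
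\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, let $P_0$ have one vertex and label the whole set. By (S), a set of large rank is not $c$-small.

Let $j\ge1$, and let $p_1,\dots,p_r$ be the vertices of $P_{j-1}$. Call \emph{direction} a pair $(\alpha,W)$, where $\alpha\in[k]$ and $W$ is a directed walk with $\ell$ arcs in $Q$. Let $d$ be the number of directions. Take a $kr$-augmented complete $d$-ary tree of girth greater than $\ell$, and index the children of each internal node by the directions.

The digraph $P_j$ has a copy $Q_t$ of $Q$ for each internal node $t$, and a copy of $P_{j-1}$ for each leaf. Fix a leaf. Each of its $kr$ augmenting edges goes to an ancestor $t$, from which the leaf lies in some direction $(\alpha_t,W_t)$. Choose $r$ of these ancestors $t_1,\dots,t_r$ with the same value of $\alpha_t$. For each $i\in[r]$, add two arcs at the vertex $p_i$ of the copy of this leaf: one from the last vertex of $W_{t_i}$ in $Q_{t_i}$ to $p_i$, and one from $p_i$ to the first vertex of $W_{t_i}$ in $Q_{t_i}$. We call these two arcs a \emph{detour}.

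\medskip

We check that $P_j$ is $\ell$-balanced. Let $C$ be a cycle of length at most $\ell$, and assume that it is not inside one copy. Contracting the copies turns $C$ into a closed walk on augmenting edges. By the girth condition, the edges of this walk form a tree, so each of them is traversed an even number of times. An augmenting edge carries at most one detour, so $C$ uses both arcs of every detour that it uses. Hence, whenever $C$ leaves a copy $Q_t$, it returns there after two steps. Thus $C$ consists of detours and arcs of a single $Q_t$.

Let $a$ be the net length of the steps of $C$ inside $Q_t$, and let $b$ be the number of detours traversed forward minus the number traversed backward. Replace each detour by the corresponding walk $W$, traversed in the opposite sense. This gives a closed walk in $Q$ of length at most $\ell^2$ and net length $a-b\ell$. So $a=b\ell$. As $|a|<\ell$, we get $a=b=0$, and the net length $a+2b$ of $C$ is zero.

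\medskip

Now fix $c$. For each node $t$, working from the leaves up, we describe how to label any set of rank at least some threshold $M_t$. If $t$ is a leaf, apply the induction hypothesis with $c+2r$ in place of $c$, using the copy of $P_{j-1}$ at $t$. If $t$ is internal, split the set, taking the directions as types and the largest threshold of a child as $M$. Label $Z$ with $Q_t$, and label each bag by the procedure of the child given by its type. Let $\lambda$ be the $P_j$-labelling obtained at the root.

Let $X$ be $c$-small, and suppose that $T_\lambda-X$ is partitioned into acyclic sets with colours $1,\dots,j$. We descend from the root. At an internal node $t$, property (S) gives a monochromatic directed path from a vertex $v_t$ to a vertex $u_t$. Let $\alpha_t$ be its colour and $W_t$ its image in $Q$. We move to the child in direction $(\alpha_t,W_t)$, and into the bag of that type given by (S).

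We end at a leaf, in a bag $B$ contained in all the previous ones. The ancestors $t_1,\dots,t_r$ chosen for this leaf have paths of the same colour $\alpha\in[j]$. The set
\[
X'=X\cup\bigcup_{i\in[r]}\big(N(u_{t_i})\cup N(v_{t_i})\big)
\]
is $(c+2r)$-small. So the labelled vertices of $B\setminus X'$ induce a subdigraph of $T_\lambda$ with dichromatic number greater than $j-1$, and one of them, say $w$, has colour $\alpha$. Let $p_i$ be its label. By (S), both $u_{t_i}w$ and $wv_{t_i}$ are arcs of $T$. They lie in $T_\lambda$, because their labels form the detour at $p_i$. Together with the path from $v_{t_i}$ to $u_{t_i}$, they form a monochromatic directed cycle, a contradiction.
\end{proof}

It remains to check that the three cases are splittable.

\begin{lemma}\label{lem:AD}
Take the tournaments $A_n$, with empty exceptional sets, and let $\rho(S)$ be the largest $i$ such that $S$ contains a copy of $A_i$ (with $\rho(\emptyset)=0$). This class is splittable, and so is the corresponding class for $D_n$.
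\end{lemma}

\begin{proof}
Let $s=n(0)$ be given by Lemma~\ref{lem:robust}, and set $M'=s+M+d$. A set of rank at least $M'$ contains vertices $x_0,\dots,x_{s-1}$ and sets $C_0,\dots,C_{s-1}$ of rank at least $M+d$, all disjoint, such that
\[
x_a\Ra C_a\Ra x_b\Ra x_a\qquad\text{for all }a<b.
\]
Indeed, in $A_{M'}$ take $x_a=v_a$ and $C_a=T_{a+1}$. In $D_{M'}$ take $x_0=v$ and $C_0=D'$, and continue inside $D''$.

Each $C_a$ contains $d$ disjoint sets of rank at least $M$. These are our bags, one of each type. Apply Lemma~\ref{lem:robust} to the transitive tournament on $x_0,\dots,x_{s-1}$. The path given by \eqref{eq:path} goes from some $x_b$ to some $x_a$ with $a<b$, and the bags in $C_a$ satisfy (S).
\end{proof}

The next proof starts with the partition into intervals used in \cite{CC}.

\begin{lemma}\label{lem:sparse}
Let $g\ge0$. Take all ordered tournaments $(T,\prec)$ such that every neighbourhood in $G=T^\prec$ has chromatic number at most $g$. Set $N(v)=N_G(v)$ and $\rho(S)=\chi(G[S])$. This class is splittable.
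\end{lemma}

\begin{proof}
Set $M'=(d+1)M\cdot n(cg)$, and let $\rho(S)\ge M'$. Cut $S$ greedily into consecutive intervals $I_0\prec I_1\prec\cdots$ of rank $M$, the last one having rank at most $M$. For some residue modulo $d+1$, the union $Y$ of the intervals with that residue has rank at least $M\cdot n(cg)$. The other intervals of rank $M$ are the bags, and their residues are their types.

Let $D$ be the digraph on $Y$ formed by the backward arcs between different intervals. Since $\rho(Y)\le M\cdot\chi(D)$, we have $\chi(D)\ge n(cg)$. Take $\lambda$ from Lemma~\ref{lem:robust}.

A $c$-small set $X$ has $\chi(G[X])\le cg$, so \eqref{eq:path} applies. The path it gives consists of backward arcs, so it goes from $v$ to a vertex $u$ in an earlier interval of $Y$. Between these two intervals lies a bag $B$ of each type. For $w\in B\setminus(N(u)\cup N(v))$, we have $u\prec w\prec v$ and neither pair is a backward arc. Hence $uw$ and $wv$ are arcs of $T$.
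\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a tournament \emph{good} if it has an $\ell$-balanced subdigraph with dichromatic number greater than $k$. By Lemma~\ref{lem:split} with $j=k$ and $c=0$, in a splittable class every tournament of large enough rank is good. By Lemma~\ref{lem:AD}, we may fix $n$ such that $A_n$ and $D_n$ are good.

We claim that for every $h\ge1$ there is $g_h$ such that $T$ is good whenever $\omega(T^\prec)\le h$ and $\chi(T^\prec)>g_h$ for some ordering $\prec$. We can take $g_1=1$. Let $h\ge2$. Neighbourhoods in $T^\prec$ have clique number at most $h-1$, so $T$ is good if one of them has chromatic number greater than $g_{h-1}$. Otherwise Lemma~\ref{lem:sparse} applies with $g=g_{h-1}$. The claim follows.

Let $h=h_n$ be given by Theorem~\ref{thm:Crew}, and let $\dic(T)>g_h$. Either $T$ contains $A_n$ or $D_n$, or it has an ordering with $\omega(T^\prec)\le h$ and $\chi(T^\prec)\ge\dic(T)>g_h$. In both cases $T$ is good.
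\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
If no graph of $\mathcal F$ is bipartite, apply Theorem~\ref{thm:main} with $\ell$ at least the order of every graph of $\mathcal F$.

Conversely, suppose $F\in\mathcal F$ is a subgraph of $K_{t,t}$, with $t\ge2$. We follow the reduction of \cite{CC}. Take $G$ from Theorem~\ref{thm:NW} and an ordered tournament with $T^\prec=G$. By Proposition~\ref{prop:NSS}, $\dic(T)\ge\chi(G)/2$ is arbitrarily large. If the underlying graph of $H\subseteq T$ is $F$-free, then $H^\prec$ is a $K_{t,t}$-free subgraph of $G$, so $\dic(H)\le\chi(H^\prec)\le t+1$.
\end{proof}

\section{On Problem~\ref{prob:gen}}\label{sec:gen}

We now prove Theorem~\ref{thm:gen}, and then show that its loss has the right form. Implicit constants depend only on $\ell$.

Each vertex will receive one random label for every point of a projective space, and we keep the arcs that advance on a whole hyperplane. Any $\ell$ hyperplanes meet, which rules out short directed cycles. Each point lies on few hyperplanes, which makes \eqref{eq:shearer} powerful. We start with the digraph from which the labels are drawn.

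\begin{lemma}\label{lem:base}
For every integer $t\ge2$ and every $0<\mu\le1/4$, there are a digraph $\Omega$ with $\dig(\Omega)>\ell$ and a real $\gamma>0$ with $\log(1/\gamma)=O(t\log t+\log(1/\mu))$, as follows. Let $R$ be the digraph on $Z=V(\Omega)^t$ in which $xy$ is an arc if $x_iy_i\in A(\Omega)$ for all $i$. Then every set of at least $\mu|Z|$ vertices spans at least $\gamma|Z|^2$ arcs of $R$.
\end{lemma}

\begin{proof}
Choose a prime $p$ between $(4\ell t)^4$ and $2(4\ell t)^4$. Let
\[
G=\mathbb F_p^\ell\qquad\text{and}\qquad S=\{(x,x^2,\dots,x^\ell):x\in\mathbb F_p\setminus\{0\}\}.
\]
No sum of $k$ elements of $S$ is zero when $1\le k\le\ell$. Indeed, if the first $k$ power sums of $x_1,\dots,x_k$ vanish, Newton's identities give $x_1\cdots x_k=0$. Weil's bound \cite{Weil} states that $|\sum_{x\in\mathbb F_p}e^{2\pi iF(x)/p}|\le(\deg F-1)\sqrt p$ for polynomials with $1\le\deg F<p$. Hence every nontrivial character of $G$ has average at most $2\ell/\sqrt p$ on $S$, in absolute value.

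Set $\theta=p^{-1/4}/2$, and let $J$ be the least integer with $2^t(2\theta)^J\le\mu^2/2$. The digraph $\Omega$ has vertex set $G^J$, and $ab$ is an arc if $a\ne b$ and the first nonzero entry of $b-a$ is in $S$. Consider a directed cycle, and the first position that is not constant along it. The nonzero steps in this position are in $S$ and sum to zero, so there are more than $\ell$ of them. Thus $\dig(\Omega)>\ell$.

We define a random element $\xi\in G^J$. Choose a \emph{depth} $j\ge1$ with probability $(1-\theta)\theta^{j-1}$. If $j>J$, set $\xi=0$. Otherwise, the entries of $\xi$ before position $j$ are zero, the entry at $j$ is uniform in $S$, and the later entries are independent and uniform in $G$. Let $\psi=(\psi_1,\dots,\psi_J)$ be a character of $G^J$ whose last nontrivial component is $\psi_k$. Depths below $k$ contribute nothing to its expectation, so
\[
\mathbb E\,\psi(\xi)=\theta^k+(1-\theta)\theta^{k-1}\,\mathbb E_{s\in S}\,\psi_k(s)=\theta^k(1+\zeta),\qquad|\zeta|\le4\ell p^{-1/4}\le1/t.
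\]
The argument of this number is at most $\pi/(2t)$ in absolute value.

Let $\Xi\in Z$ consist of $t$ independent copies of $\xi$, with depths $j_1,\dots,j_t$. By the above, $\mathbb E\,\Psi(\Xi)$ has nonnegative real part for every character $\Psi$ of the group $Z$. Let $|X|\ge\mu|Z|$, and let $x\in Z$ be uniform and independent of $\Xi$. Taking real parts and keeping only the trivial character,
\[
\Pr(x\in X,\ x+\Xi\in X)=\sum_\Psi|\widehat{1_X}(\Psi)|^2\,\mathbb E\,\Psi(\Xi)\ge\mu^2 .
\]
Since $\mathbb E\,(2\theta)^{-(j-1)}\le2$, Markov's inequality gives
\[
\Pr\Big(\sum_i(j_i-1)\ge J\Big)\le2^t(2\theta)^J\le\mu^2/2.
\]
Outside this event all depths are at most $J$, so $(x,x+\Xi)$ is an arc of $R$. Moreover, each arc arising in this way has probability at most $|G|^{j_1+\dots+j_t}/|Z|^2\le|G|^{J+t}/|Z|^2$. So $X$ spans at least $\gamma|Z|^2$ arcs, where $\gamma=\mu^2p^{-\ell(J+t)}/2$. Finally $p^J\le p\,(2^{t+1}/\mu^2)^4$ and $\log p=O(\log t)$, which gives the bound on $\gamma$.
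\end{proof}

The next lemma uses the method of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{lem:cont}
Let $R,Z,\mu,\gamma$ be as in Lemma~\ref{lem:base}, and set $\eta=\mu\gamma/2$ and $K=4/\eta^3$. Let $\Gamma$ be an acyclic digraph on $s\ge1$ vertices, with no independent set larger than $s/K$. A uniformly random map $z\colon V(\Gamma)\to Z$ sends no arc of $\Gamma$ to an arc of $R$ with probability at most $(16\mu)^{s/2}$.
\end{lemma}

\begin{proof}
Define a graph $\mathcal G$ on $V(\Gamma)\times Z$ by joining $(u,x)$ and $(v,y)$ when $uv\in A(\Gamma)$ and $xy\in A(R)$. We must count the maps $z$ for which $I=\{(v,z(v)):v\in V(\Gamma)\}$ is independent in $\mathcal G$.

We claim that if $|W|>2\mu s|Z|$, then $\mathcal G[W]$ has a vertex of degree at least $2|Z|$. Write $W_v=\{x:(v,x)\in W\}$ and $U_{xy}=\{v:x,y\in W_v\}$. At least $\mu s$ vertices $v$ have $|W_v|\ge\mu|Z|$, so
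\[
\sum_{xy\in A(R)}|U_{xy}|\ge\mu\gamma s|Z|^2=2\eta s|Z|^2.
\]
Hence at least $\eta|Z|^2$ arcs $xy$ have $|U_{xy}|\ge\eta s$. By Tur\'an's theorem, each such set spans at least $|U_{xy}|^2K/(4s)\ge\eta^2Ks/4$ arcs of $\Gamma$. Each of these arcs $uv$ gives an edge $(u,x)(v,y)$ of $\mathcal G[W]$, and these edges are distinct. So $\mathcal G[W]$ has at least $\eta^3Ks|Z|^2/4=s|Z|^2$ edges on at most $s|Z|$ vertices, which proves the claim.

Given an independent set $I$ as above, start with $W=V(\mathcal G)$ and $F=\emptyset$. While $|W|>2\mu s|Z|$, remove from $W$ a vertex of maximum degree in $\mathcal G[W]$, breaking ties by a fixed order. If that vertex is in $I$, add it to $F$ and also remove its neighbours. At the end $F\subseteq I\subseteq F\cup W$. By the claim $|F|\le s/2$. The final set $W$ is determined by $F$, since the process can be replayed from $F$.

There are at most $2^s$ choices for the set $V_0$ of first coordinates of $F$, and then $|Z|^{|V_0|}$ choices for $F$. Each of the other $s'\ge s/2$ vertices $v$ has $z(v)\in W_v$. By the AM--GM inequality, this leaves at most $(|W|/s')^{s'}\le(4\mu|Z|)^{s'}$ choices. So the probability is at most $2^s(4\mu)^{s/2}$.
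\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $q$ be a prime, chosen at the end, and let $\Pi$ be the projective space of dimension $\ell$ over $\mathbb F_q$. Set $t=(q^\ell-1)/(q-1)$. There are $qt+1$ hyperplanes, each has $t$ points, and each point lies on $t$ of them. Any $\ell$ hyperplanes have a common point. Take $\Omega$ and $K$ from Lemmas~\ref{lem:base} and~\ref{lem:cont}, with $\mu=(3n)^{-2/q}/16$.

For each vertex $v$ of $D$ and each point $i\in\Pi$, choose $z_i(v)\in V(\Omega)$ uniformly and independently. A hyperplane $L$ \emph{supports} an arc $uv$ of $D$ if $z_i(u)z_i(v)\in A(\Omega)$ for all $i\in L$. Let $H$ consist of all vertices of $D$ and all arcs supported by some hyperplane. In a directed cycle of $H$ of length at most $\ell$, the supporting hyperplanes would share a point $i$. Then $z_i$ would map the cycle to a closed directed walk of $\Omega$ of the same length. Hence $\dig(H)>\ell$.

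For a list $\sigma$ of $s\ge1$ distinct vertices, let $\Gamma_\sigma$ be the digraph on these vertices formed by the arcs of $D$ that go backward in $\sigma$. Call $\sigma$ \emph{dense} if $\Gamma_\sigma$ has no independent set larger than $s/K$. Fix a dense list. The event that $L$ supports no arc of $\Gamma_\sigma$ depends only on the maps $z_i$ with $i\in L$, and has probability at most $(16\mu)^{s/2}$ by Lemma~\ref{lem:cont}. By \eqref{eq:shearer}, the probability that $H$ has no arc of $\Gamma_\sigma$ is at most
\[
(16\mu)^{(qt+1)s/(2t)}\le(16\mu)^{qs/2}=(3n)^{-s}.
\]
There are at most $n^s$ lists of length $s$, and $\sum_{s\ge1}3^{-s}<1$. So we may fix $H$ such that every dense list has a backward arc in $H$.

Let $A$ be a nonempty acyclic set of $H$. A topological ordering of $H[A]$ is not dense, so $A$ contains an acyclic set of $D$ of size greater than $|A|/K$. The same holds for every nonempty subset of $A$. Removing such sets one at a time gives $\dic(D[A])\le\lceil K\log n\rceil$. Therefore
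\[
\dic(D)\le\lceil K\log n\rceil\cdot\dic(H).
\]
Finally, $\log K=O(t\log t+(\log n)/q)$ and $t\le2q^{\ell-1}$. Choose $q$ between $x$ and $2x$, where $x=(\log n/\log\log n)^{1/\ell}$. Then $\log K=O((\log n)^{1-1/\ell}(\log\log n)^{1/\ell})$, as required.
\end{proof}

We end with the lower bound on the loss. It is an instance of region growing, in the spirit of Seymour \cite{Seymour}.

\begin{prop}\label{prop:lower}
Let $\ell\ge3$, $n\ge2$, and $\varepsilon=\frac12(\log_2n)^{-1/\lceil\ell/2\rceil}$. Every digraph $H$ on $n$ vertices with $\dig(H)>\ell$ satisfies $\dic(H)\le\lceil n^{1-\varepsilon}\log n\rceil$.
\end{prop}

So for the complete digraph $D$, which has $\dic(D)=n$, every subdigraph of digirth greater than $\ell$ loses a factor $\exp(\Omega((\log n)^{1-1/\lceil\ell/2\rceil}))$.

\begin{proof}
Set $r=\lceil\ell/2\rceil-1$, so that $2r+1\le\ell$. We show by induction on $m$ that every set $U$ of $m$ vertices contains an acyclic set of size at least $m^\varepsilon$. As $m^\varepsilon\ge m/n^{1-\varepsilon}$, the proposition then follows by removing such sets one at a time.

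Work in $H[U]$ and fix $v\in U$. If $v$ is a source or a sink, we are done since $1+(m-1)^\varepsilon\ge m^\varepsilon$. Otherwise, let $B_i$ be the set of vertices reachable from $v$ in at most $i$ steps, and set $\beta_i=|B_i|/m$. The set $B_r$ misses the in-neighbours of $v$, so $\beta_r<1$.

Suppose $\beta_{i+1}\le\beta_i^\varepsilon$ for some $0\le i<r$. No arc goes from $B_i$ to $U\setminus B_{i+1}$. By induction, there is an acyclic set of size at least
\[
m^\varepsilon\big(\beta_i^\varepsilon+(1-\beta_{i+1})^\varepsilon\big)\ge m^\varepsilon(\beta_i^\varepsilon+1-\beta_{i+1})\ge m^\varepsilon.
\]
So we may assume that $\beta_r\ge m^{-\varepsilon^r}\ge2^{-1/\varepsilon}$, that is, $|B_r|^\varepsilon\ge m^\varepsilon/2$. By symmetry, we may assume the same for the set $B'_r$ of vertices that reach $v$ in at most $r$ steps.

Since $\dig(H)>2r+1$, the sets $B'_r\setminus\{v\}$, $\{v\}$, and $B_r\setminus\{v\}$ are disjoint, and no arc goes from one of them to an earlier one. We have $(a-1)^\varepsilon\ge a^\varepsilon-\varepsilon$ for $a\ge2$, and $\varepsilon\le1/2$. By induction, there is an acyclic set of size at least $|B'_r|^\varepsilon+|B_r|^\varepsilon+1-2\varepsilon\ge m^\varepsilon$.
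\end{proof}

\paragraph*{Use of AI}
This paper, including its proofs, was produced by an AI system.

\end{document}
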